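\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Mlt}{\operatorname{Mlt}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\setof}[2]{\{#1\mid#2\}}
\newcommand{\F}{\mathbb{F}}

\title{The structure of RIF loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RIF loop, semiautomorphic inverse property loop, ARIF loop,
diassociative loop, Moufang loop, Steiner loop, simple loop, core}
\subjclass{Primary: 20N05}

\begin{document}

\begin{abstract}
A RIF loop is an inverse property loop whose inner mappings preserve inverses.
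The variety of RIF loops contains all Moufang loops and all Steiner loops, and
Kinyon and Vojt\v{e}chovsk\'y showed that each of its commutative members is an
extension of a Moufang loop by a Steiner loop. We develop a structure theory
without commutativity. In every RIF loop $Q$, the fourth powers generate a
normal subloop $Q^4$, and this subloop is Moufang. The squares generate a
normal subloop $Q^2$ with Steiner quotient, and if $Q$ is finite then $Q^2/Q^4$
is centrally nilpotent of order a power of $2$.

We deduce that every finite, or locally finite, simple RIF loop is a group, a
Paige loop or a Steiner loop; that every torsion RIF loop is an extension of a
Moufang loop by a $2$-loop; and that a finite RIF loop $Q$ has the Lagrange
property if and only if the Steiner loop $Q/Q^2$ has it. We also describe a
class of RIF loops by means of Steiner triple systems labeled with Moufang
loops, and we construct a simple loop of order $30$ which shows that the theory
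does not extend to ARIF loops.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such
that all translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ are
bijections. The translations generate the \emph{multiplication group}
$\Mlt(Q)$, and the stabilizer of $1$ in this group is the \emph{inner mapping
group} $\Inn(Q)$. A subloop is \emph{normal} if it is invariant under
$\Inn(Q)$, or equivalently, if it is the kernel of a homomorphism. For the
general theory see \cite{Bruck,Pflugfelder}.

A loop has the \emph{inverse property} (IP) if every $x$ has an inverse $x\inv$
with $x\inv\cdot xy=y=yx\cdot x\inv$ for all $y$. It is \emph{diassociative} if
all its $2$-generated subloops are groups. A diassociative loop is a
\emph{$p$-loop} if the order of each element is a power of the prime $p$.

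There are two classical families of diassociative loops. The \emph{Moufang
loops}, defined by
\[
x(y\cdot xz)=(xy\cdot x)z, \tag{\textsc{Mfg}}
\]
include groups and the unit loops of octonion algebras. The \emph{Steiner
loops} are the IP loops satisfying $x^2=1$, and they correspond to Steiner
triple systems. In both families,
\[
\varphi(x\inv)=(\varphi x)\inv \qquad\text{for all } x\in Q,\
\varphi\in\Inn(Q). \tag{\textsc{RIF}}
\]
Kinyon, Kunen and Phillips \cite{KKP} called an IP loop with this property a
\emph{RIF loop}. They proved that RIF loops form a variety and are
diassociative, thereby extending Moufang's theorem. The same variety was
studied by Greer \cite{Greer} under the name \emph{semiautomorphic IP loops}.

How far can a RIF loop be from the two families that motivated the definition?
Two answers are known. A RIF loop in which every element is a square is
Moufang, and this applies to all RIF loops of odd order
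\cite[Corollaries 2.10 and 2.14]{KKP}. In the commutative case, Kinyon and
Vojt\v{e}chovsk\'y \cite{KV} proved that the Moufang elements form a normal
subloop with Steiner quotient, and that a torsion loop is the direct product of
a C $2$-loop, a Moufang $3$-loop and an abelian group. In both situations the
squares are closed under multiplication. To our knowledge there has been no
structure theorem for general RIF loops, and the finite simple ones have not
been determined.

Write $Q^n$ for the subloop generated by the $n$th powers of elements of $Q$.
Our main result, Theorem \ref{thm:main}, needs no finiteness assumption:
\begin{quote}
\emph{In every RIF loop $Q$, the subloop $Q^4$ is normal and Moufang.}
\end{quote}
For finite $Q$ we go on to show that the factors of the normal series
\[
1\le Q^4\le Q^2\le Q
\]
are, in this order, a Moufang loop, a centrally nilpotent loop of order a power
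of $2$, and a Steiner loop (Theorem \ref{thm:finite}). We also prove that every
locally finite simple RIF loop is Moufang or Steiner. This extends the
classification theorems of Liebeck \cite{Liebeck} and Hall \cite{Hall} from
Moufang loops to RIF loops (Theorem \ref{thm:simple}).

The approach of \cite{KV} through Moufang elements is not available here: there
is a RIF loop of order $12$ in which the elements of order $3$ are not Moufang
elements. We work instead with the operation $x\circ y=xy\inv x$, known as the
\emph{core}. It goes back to Bruck \cite{Bruck} for Moufang loops, and it was
used to study automorphic loops in \cite[\S3]{KKPV}. Our argument rests on two
observations. First, the solutions $y$ of (\textsc{Mfg}), for fixed $x$ and
$z$, are closed under $\circ$. Second, a set that is closed under $\circ$ and
contains the squares must contain the whole subloop $Q^4$. A lemma from
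\cite{KKP} supplies enough solutions to start from.

The core is treated in \S\ref{sec:core}, and the main theorem is proved in
\S\ref{sec:moufang}. Finite loops and simple loops are the subject of
\S\ref{sec:finite}. The classification of finite simple groups enters only
through the theorems on Moufang loops quoted there. We do not know whether
$Q^4$ can be replaced by $Q^2$ in the main theorem, and we leave open the case
of simple loops of exponent $4$ that are not locally finite.

In \S\ref{sec:triple} we turn to the combinatorial side, in the spirit of the
question that closes \cite{KV}. We relate RIF loops to Steiner triple systems
labeled with Moufang loops, and we show that our theorems fail in the slightly
larger variety of ARIF loops.

\section{The core and normal subloops}
\label{sec:core}

Mappings act on the left. A loop satisfying $x\cdot yx=xy\cdot x$ is an
\emph{ARIF loop} if
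\[
L_xL_{yxy}=L_{xyx}L_y \tag{\textsc{ARIF}}
\]
for all $x,y$. We take the following from
\cite[Lemmas 2.2 and 2.4, Theorem 1.5]{KKP}.

\begin{proposition}
\label{prp:kkp}
RIF loops form a variety. Every RIF loop is an ARIF loop, and every ARIF loop
is diassociative.
\end{proposition}

Accordingly, we omit parentheses from products of elements that lie in a
$2$-generated subloop. For a RIF loop $Q$ and $x,y\in Q$, put
\[
Jy=y\inv,\qquad S_xy=x\circ y=xy\inv x,\qquad P_xy=xyx.
\]
Diassociativity gives
\begin{gather*}
S_1=J,\qquad S_x^2=1,\qquad S_x=L_xJL_x\inv,\qquad JL_xJ=R_x\inv,\\
P_x=L_xR_x=S_xS_1,\qquad P_x^n=P_{x^n}\quad(n\in\mathbb Z).
\end{gather*}
The \emph{core} of $Q$ is $(Q,\circ)$. Let $G(Q)$ be the permutation group
generated by $\Mlt(Q)$ and $J$.

The first lemma is a restatement of the known fact that the inner mappings of a
RIF loop are semiautomorphisms; compare \cite[Lemma 2.2]{KKP} and \cite{Greer}.

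\begin{lemma}
\label{lem:core}
Let $Q$ be a RIF loop.
\begin{enumerate}
\item[(i)] Every $g\in G(Q)$ is an automorphism of the core, that is,
$gS_xg\inv=S_{gx}$ for all $x\in Q$.
\item[(ii)] If $\varphi\in\Inn(Q)$, then $\varphi P_x\varphi\inv=P_{\varphi x}$
and $\varphi(x^n)=(\varphi x)^n$ for all $x\in Q$ and $n\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\Mlt(Q)$. The mapping $\psi=L_{gx}\inv gL_x$ is inner, so it commutes
with $J$. Hence
\[
gS_xg\inv=gL_xJL_x\inv g\inv=L_{gx}\psi J\psi\inv L_{gx}\inv=S_{gx}.
\]
Also $J(x\circ y)=x\inv yx\inv=Jx\circ Jy$. This proves (i), and the first
assertion of (ii) follows from $P_x=S_xS_1$. The second holds for $n=0,1$, and
then for all $n$, since $x^{n\pm2}=P_x^{\pm1}x^n$.
\end{proof}

The next lemma is standard.

\begin{lemma}
\label{lem:orbit}
Let $Q$ be a loop, and let $H\le\Mlt(Q)$ be normalized by $\Inn(Q)$. Then the
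orbit $H1$ is a normal subloop of $Q$.
\end{lemma}

\begin{proof}
The product $K=H\Inn(Q)$ is a group, and $K1=H1$. As $K$ contains the
stabilizer of $1$, it consists of all $g\in\Mlt(Q)$ with $g1\in H1$. In
particular $L_x,R_x\in K$ for $x\in H1$. Thus $H1$ is closed under
multiplication and both divisions, and it is invariant under $\Inn(Q)$.
\end{proof}

Inner mappings need not preserve products, so there is no general reason for an
invariant subset to generate a normal subloop. For sets of squares, however,
the generated subloop can be read off from the core.

\begin{lemma}
\label{lem:squares}
Let $Q$ be a RIF loop, and let $X\subseteq Q$ be invariant under $J$ and
$\Inn(Q)$. Put $N=\sbl{x^2\mid x\in X}$. Then:
\begin{enumerate}
\item[(i)] $N$ is the orbit of $1$ under the group $\sbl{P_x\mid x\in X}$.
\item[(ii)] $N$ is a normal subloop of $Q$.
\item[(iii)] Every subset of $Q$ that contains $X\cup\{1\}$ and is closed under
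$\circ$ contains $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\sbl{P_x\mid x\in X}$. By Lemmas \ref{lem:core}(ii) and \ref{lem:orbit},
$H1$ is a normal subloop. It contains $P_x1=x^2$ for each $x\in X$, so
$N\subseteq H1$.

Since $P_x\inv=P_{x\inv}$, each element of $H1$ has the form
$u=P_{x_1}\cdots P_{x_k}1$ with $x_1,\dots,x_k\in X$. We prove $u\in N$ by
induction on $k$, the case $k=0$ being clear. For $k>0$, put
$v=P_{x_2}\cdots P_{x_k}1$ and $\varphi=L_{x_1}\inv R_{x_1}\in\Inn(Q)$. Then
\[
u=x_1vx_1=x_1^2\cdot\varphi v,\qquad
\varphi v=P_{\varphi x_2}\cdots P_{\varphi x_k}1.
\]
Each $\varphi x_i$ lies in $X$, so $\varphi v\in N$ by induction, and $u\in N$.
This proves (i) and (ii). Part (iii) follows from (i), because
$P_xy=x\circ(1\circ y)$.
\end{proof}

Let $O(Q)$ denote the subloop generated by the elements of finite odd order.

\begin{corollary}
\label{cor:normal}
In a RIF loop $Q$, the subloops $O(Q)\le Q^4\le Q^2$ are normal, and $Q/Q^2$ is
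a Steiner loop. Every subset of $Q$ that contains all squares and is closed
under $\circ$ contains $Q^4$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:squares}, taking for $X$ the set of elements of odd order,
the set of squares, and $Q$ itself. These sets are invariant by Lemma
\ref{lem:core}(ii). Note that an element of odd order is a square, and also a
fourth power, of an element of odd order.
\end{proof}

\section{Moufang subloops}
\label{sec:moufang}

An element $c$ of a RIF loop is a \emph{Moufang element} if
$c(xy)c=cx\cdot yc$ for all $x,y$. By \cite[Theorem 3.13]{KV}, the same notion
results from fixing any one variable in any of the Moufang identities. We shall
restrict (\textsc{Mfg}) in a different way, by imposing a condition on the
product $xy$.

The starting point is \cite[Lemma 2.9]{KKP}. We include the proof in the form
we need.

\begin{lemma}
\label{lem:seed}
In an ARIF loop, $L_xL_{yxy}L_x=L_{xyxyx}$ for all $x,y$.
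\end{lemma}

\begin{proof}
Applying (\textsc{ARIF}) first to the pair $(x,y)$ and then to the pair
$(xyx,x\inv)$, we obtain $L_xL_{yxy}=L_{xyx}L_y=L_{xyxyx}L_x\inv$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $Q$ be a RIF loop. Then:
\begin{enumerate}
\item[(i)] If $x,y\in Q$ and $xy\in Q^4$, then
\[
L_xL_yL_x=L_{xyx}\qquad\text{and}\qquad R_xR_yR_x=R_{xyx}.
\]
\item[(ii)] $Q^4$ is a normal Moufang subloop of $Q$, and $Q/Q^4$ has exponent
dividing $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x,z\in Q$, and put
\begin{equation}
\label{eqn:delta}
\delta=(R_zP_x)\inv L_xR_{xz}\in\Mlt(Q).
\end{equation}
The set of fixed points of $\delta$ is
\[
F=\setof{y\in Q}{x(y\cdot xz)=xyx\cdot z}.
\]
By Lemma \ref{lem:core}, both $\delta$ and $L_x$ are automorphisms of the core.
Therefore $F$ is closed under $\circ$, and so is $L_xF$.

By Lemma \ref{lem:seed}, $F$ contains $yxy$ for every $y\in Q$. Thus $L_xF$
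contains $(xy)^2$ for every $y$, that is, it contains all squares. Corollary
\ref{cor:normal} now yields $Q^4\subseteq L_xF$. In other words, $xy\in Q^4$
implies $y\in F$. Since $z$ was arbitrary, this is the first equation of (i).
Conjugating it by $J$ and taking inverses gives the second.

We know from Corollary \ref{cor:normal} that $Q^4$ is normal, and it satisfies
(\textsc{Mfg}) by (i). The assertion about the quotient is clear.
\end{proof}

This gives a noncommutative counterpart of the primary decomposition
\cite[Theorem 4.8]{KV}. We shall see in Example \ref{ex:12} that the extension
cannot be replaced by a direct product.

\begin{corollary}
\label{cor:torsion}
In a RIF loop $Q$, the elements of odd order generate a normal Moufang subloop
$O(Q)$. If $Q$ is torsion, then $Q/O(Q)$ is a $2$-loop.
\end{corollary}

\begin{proof}
The subloop $O(Q)$ is normal and lies in $Q^4$. If $x$ has finite order, then
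$x^{2^k}$ has odd order for some $k$.
\end{proof}

\begin{corollary}
\label{cor:criteria}
A RIF loop $Q$ is Moufang under each of the following conditions:
\begin{enumerate}
\item[(i)] $Q$ has no nontrivial homomorphic image of exponent dividing $4$,
\item[(ii)] $Q$ is generated by elements of odd order,
\item[(iii)] the mapping $x\mapsto x^2$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (i) and (ii) we have $Q=Q^4$. For (iii), fix $x,z$ and let $\delta$ be
as in \eqref{eqn:delta}. It fixes $y\circ x\inv=yxy$ for every $y$, and in
particular it fixes $x\inv$. Hence $\delta y\circ x\inv=y\circ x\inv$.
Multiplying on the left by $x$, we get $(x\cdot\delta y)^2=(xy)^2$. Thus
$\delta y=y$ for all $y$, which is (\textsc{Mfg}).
\end{proof}

\begin{problem}
Is $Q^2$ a Moufang loop for every RIF loop $Q$?
\end{problem}

The answer is positive for commutative $Q$ by \cite[Theorem 4.5]{KV}. It is
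also positive for torsion $Q$ without elements of order $4$, since then
$Q^2=O(Q)$.

\section{Finite and simple RIF loops}
\label{sec:finite}

Theorem \ref{thm:main} leaves us with the quotient $Q/Q^4$, so we now consider
$2$-loops. Some care is needed, because a finite RIF $2$-loop need not be
nilpotent, and its order need not be a power of $2$. For instance, the Steiner
loop of order $10$ is simple. The next result confines such behavior to
$Q/Q^2$.

We use two classical facts. By the Baer--Suzuki theorem
\cite[Theorem 3.8.2]{Gorenstein}, a conjugacy class of a finite group in which
any two elements generate a $2$-group lies in a normal $2$-subgroup. By
\cite{Bruck46}, a loop with nilpotent multiplication group is centrally
nilpotent.

\begin{proposition}
\label{prp:two}
Let $Q$ be a finite RIF $2$-loop. Then:
\begin{enumerate}
\item[(i)] If $Q\ne1$, then $Q^2\ne Q$.
\item[(ii)] The subgroup $K=\sbl{L_x,R_x\mid x\in Q^2}$ of $\Mlt(Q)$ is a
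$2$-group.
\item[(iii)] $Q^2$ is centrally nilpotent, and the order of each of its
subloops is a power of $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the groups
\[
E=\sbl{S_x\mid x\in Q},\qquad
D=\sbl{S_xS_y\mid x,y\in Q}=\sbl{P_x\mid x\in Q}.
\]
By Lemma \ref{lem:core}, both are normal in $G(Q)$. We have $D\le\Mlt(Q)$ and
$E=D\sbl{J}$, so $E1=D1=Q^2$ by Lemma \ref{lem:squares}. Moreover,
\[
L_y\inv S_xS_yL_y=S_{y\inv x}S_1=P_{y\inv x},
\]
and the order of this permutation divides the order of $y\inv x$. Thus any two
of the $S_x$ generate a $2$-group. The set of all $S_x$ is closed under
conjugation in $E$, so $E$ is a $2$-group by the Baer--Suzuki theorem.

For (i): Suppose $Q^2=Q$. Then $E$ is transitive, so every $S_x$ is conjugate
to $J$ in $E$. The Frattini quotient of $E$ is abelian, and is therefore
generated by the image of $J$. Hence $E=\sbl{J}$ and $Q=E1=1$.

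For (ii): We use induction on $|Q|$, and we may assume $Q^2\ne1$. Then $D$ is a
nontrivial normal subgroup of the $2$-group $E$, so $A=D\cap Z(E)$ is a
nontrivial normal subgroup of $G(Q)$. By Lemma \ref{lem:orbit}, $N=A1$ is a
normal subloop. The orbits of $A$ are the cosets of $N$, because
$Ay=L_yA1=yN$; in particular $N\ne1$. For $a\in A$ we have
$S_{ay}=aS_ya\inv=S_y$. Thus $S_y$ depends only on the coset $yN$.

Let $K^*$ be the set of all $g\in\Mlt(Q)$ such that the restriction of $g$ to
any coset of $N$ is the restriction of some element of $E$. (The element may
depend on the coset.) Since $\Mlt(Q)$ permutes the cosets, $K^*$ is a subgroup.
By Lemma \ref{lem:core}, applied to $R_b$ and $L_b$,
\[
L_{z\circ x}\,b=zb\circ xb=S_{zb}L_x\,b,\qquad
R_{z\circ x}\,b=bz\circ bx=S_{bz}R_x\,b
\]
for all $x,z,b\in Q$. As $b$ runs through a coset of $N$, the permutations
$S_{zb}$ and $S_{bz}$ do not change. Consequently the set
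$\setof{x\in Q}{L_x,R_x\in K^*}$ is invariant under every $S_z$. It contains
$1$, and hence it contains $E1=Q^2$. This shows $K\le K^*$.

The image of $Q^2$ in $Q/N$ is $(Q/N)^2$, so by induction $K$ induces a
$2$-group on $Q/N$. An element of the kernel of this action stabilizes each
coset of $N$, and acts on it as an element of $E$ does. Its order is therefore
a power of $2$. Thus $K$ is a $2$-group.

For (iii): If $H$ is a subloop of $Q^2$, then $\Mlt(H)$ is a homomorphic image
of a subgroup of $K$, and hence a $2$-group. So $H$ is centrally nilpotent, and
$|H|$ is a power of $2$ because $\Mlt(H)$ is transitive on $H$.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $Q$ be a finite RIF loop. Then $Q^4$ and $Q^2$ are normal subloops, and:
\begin{enumerate}
\item[(i)] $Q^4$ is a Moufang loop.
\item[(ii)] $Q^2/Q^4$ is centrally nilpotent, and its order is a power of $2$.
\item[(iii)] $Q/Q^2$ is a Steiner loop.
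\item[(iv)] If $Q$ is generated by its squares, then $Q$ is Moufang.
\end{enumerate}
\end{theorem}

\begin{proof}
Normality, (i) and (iii) come from Corollary \ref{cor:normal} and Theorem
\ref{thm:main}. Since $(Q/Q^4)^2=Q^2/Q^4$, part (ii) follows from Proposition
\ref{prp:two}(iii). If $Q=Q^2$, then Proposition \ref{prp:two}(i) shows that
$Q/Q^4$ is trivial, whence (iv).
\end{proof}

A nontrivial loop is \emph{simple} if it has no normal subloops other than $1$
and itself, and a loop is \emph{locally finite} if its finitely generated
subloops are finite. The \emph{Paige loop} over a field is the loop of elements
of norm $1$ in the split octonion algebra, taken modulo $\{\pm1\}$. It is a
simple nonassociative Moufang loop \cite{Paige}. Conversely, every finite
simple nonassociative Moufang loop is a Paige loop over a finite field
\cite{Liebeck}, and every locally finite one is a Paige loop over a locally
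finite field \cite{Hall}.

\begin{theorem}
\label{thm:simple}
Let $Q$ be a simple RIF loop.
\begin{enumerate}
\item[(i)] $Q$ is Moufang or has exponent dividing $4$.
\item[(ii)] If $Q$ is locally finite, then $Q$ is a group, a Paige loop over a
locally finite field, or a Steiner loop.
\end{enumerate}
In particular, the finite simple RIF loops are exactly the finite simple
groups, the Paige loops over finite fields, and the finite simple Steiner
loops.
\end{theorem}

\begin{proof}
Either $Q^4=Q$ or $Q^4=1$, so (i) follows from Theorem \ref{thm:main}. In view
of the results just quoted, it remains to show that a locally finite simple RIF
loop $Q$ of exponent dividing $4$ is a Steiner loop.

Suppose that $x\in Q$ and $x^2\ne1$. For each finite subloop $H$ containing
$x$, let $N_H$ be the smallest normal subloop of $H$ that contains $x^2$. If
$H\le H'$, then $N_H\le N_{H'}$, so the union $U$ of all the $N_H$ is a
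subloop. An inner mapping of $Q$ is a word in finitely many translations, and
so it restricts to an inner mapping of every sufficiently large $H$. Hence $U$
is normal in $Q$, and $U=Q$.

Choose $H$ with $x\in N_H$, and let $M$ be the smallest normal subloop of $H$
that contains $x$. By Lemma \ref{lem:squares}, applied in $H$ with $X=M$, the
subloop $M^2$ is normal in $H$. It contains $x^2$, hence $N_H$, hence $x$.
Therefore $M^2=M$. But $M$ is a nontrivial finite RIF $2$-loop, and this
contradicts Proposition \ref{prp:two}(i).
\end{proof}

\begin{problem}
Is there a simple RIF loop of exponent $4$ that is not a Steiner loop?
\end{problem}

A finite loop has the \emph{Lagrange property} if its order is divisible by the
order of each subloop. Every finite Moufang loop has this property
\cite{GH,GZ}. The Steiner loop of order $10$, which has subloops of order $4$,
does not. For RIF loops, Steiner quotients are the only obstruction.

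\begin{corollary}
\label{cor:lagrange}
Let $Q$ be a finite RIF loop.
\begin{enumerate}
\item[(i)] $Q^2$ has the Lagrange property.
\item[(ii)] $Q$ has the Lagrange property if and only if the Steiner loop
$Q/Q^2$ has it.
\end{enumerate}
\end{corollary}

\begin{proof}
For a subloop $H$ and a normal subloop $N$ we have
$|H|=|H\cap N|\cdot|HN/N|$. First let $H\le Q^2$ and $N=Q^4$. Then $|H\cap N|$
divides $|N|$ because $N$ is Moufang, and $|HN/N|$ divides $|Q^2/N|$ by
Proposition \ref{prp:two}(iii). This proves (i). The same formula with $N=Q^2$
now gives the sufficiency in (ii). For the necessity, take preimages in $Q$ of
the subloops of $Q/Q^2$.
\end{proof}

\section{Loops associated to Steiner triple systems}
\label{sec:triple}

The cosets of $Q^4$ divide the multiplication table of a RIF loop $Q$ into
Latin subsquares. Theorem \ref{thm:main}(ii) concerns just one of these. Part
(i) of that theorem shows that all of them come from Moufang loops.

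\begin{proposition}
\label{prp:tiles}
Let $Q$ be a RIF loop, $M=Q^4$, and $a,b\in Q$. Define an operation $*$ on the
coset $C=(ab)M$ by
\[
xb*ay=xy\qquad(x\in aM,\ y\in bM).
\]
Then $(C,*)$ is a Moufang loop. Its core is $(C,\circ)$, which is isomorphic to
the core of $M$.
\end{proposition}

\begin{proof}
Clearly $(C,*)$ is a loop with neutral element $ab$. Its left translation by
$xb$ is the restriction $\lambda_x$ of $L_xL_a\inv$ to $C$. For $x,x'\in aM$ we
have $x\circ x'\in aM$, and $L_xL_{x'}\inv L_x=L_{x\circ x'}$ by Theorem
\ref{thm:main}(i). Hence
\[
\lambda_x\lambda_{x'}\inv\lambda_x=\lambda_{x\circ x'}.
\]
As $\lambda_a=1$, the set of left translations is closed under inversion, and
then also under $(\lambda,\mu)\mapsto\lambda\mu\lambda$. This is the left Bol
identity. The right Bol identity follows in the same way, and a loop satisfying
both is Moufang \cite{Pflugfelder}.

Evaluating the displayed equation at $ab$ shows that the product of $xb$ and
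$x'b$ in the core of $(C,*)$ is $(x\circ x')b=xb\circ x'b$. Finally, $L_{ab}$
maps $(M,\circ)$ isomorphically onto $(C,\circ)$.
\end{proof}

Recall that a \emph{Steiner triple system} on a set $V$ is a collection of
$3$-element subsets, exactly one of which contains any two given distinct
points. The nonidentity elements of a Steiner loop form such a system, with
triples $\{r,s,rs\}$. Thus a RIF loop with $Q^2=Q^4=M$ determines a Steiner
triple system whose triples carry Moufang loops, all with cores isomorphic to
that of $M$. The following construction shows that, when $M^4=M$, these Moufang
loops can be prescribed independently.

Let $M$ be a Moufang loop. An \emph{$M$-labeling} of a Steiner triple system on
$V$ consists of:
\begin{enumerate}
\item[(a)] for each point $s$, a Moufang loop $(M,\star_s)$ with the same
neutral element and the same core as $M$, and hence with the same inverses;
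\item[(b)] for each triple, an ordering $(r,s,t)$ of it, a Moufang loop
$(C,*)$, and three isomorphisms $\alpha,\beta,\gamma$ from the core of $M$ onto
the core of $(C,*)$.
\end{enumerate}
The \emph{loop of the labeling} has underlying set $M\cup(M\times V)$, where we
write $a_s$ for $(a,s)$. It contains $M$ as a subloop, and
\begin{equation}
\label{eqn:double}
a\cdot b_s=(a\star_sb)_s,\qquad
b_s\cdot a=(a\inv\star_sb)_s,\qquad
a_s\cdot b_s=a\star_sb\inv.
\end{equation}
For each triple as in (b), whenever $\alpha a*\beta b=\gamma c$, we declare the
product of any two of $a_r$, $b_s$, $c_t$, in either order, to be the third.

If $V$ is a single point, $M$ is a group and $\star_s$ is the opposite
multiplication, this is Chein's doubling construction \cite{Chein}. Doubling
constructions for RIF loops were given by Greer \cite{Greer}.

\begin{theorem}
\label{thm:labeling}
Let $M$ be a Moufang loop.
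\begin{enumerate}
\item[(i)] The loop of any $M$-labeling is a RIF loop in which $M$ is normal
and every element outside $M$ has order $2$.
\item[(ii)] If $M^4=M$, then every RIF loop with these two properties is
isomorphic to the loop of an $M$-labeling.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i): Let $Q$ be the loop of a labeling. The element $1$ is neutral and
$a_sa_s=1$. The identities $x\inv\cdot xy=y=yx\cdot x\inv$ are immediate when
$x$ and $y$ lie over distinct points of $V$. In the remaining cases they follow
from the inverse property of $M$ and of $(M,\star_s)$. For example,
\[
b_s(b_sa)=b\star_s(b\inv\star_sa)=a,\qquad
a_s(a_sb_s)=((b\star_sa\inv)\star_sa)_s=b_s.
\]
So $Q$ is an IP loop, and $M$ is the kernel of the evident homomorphism onto
the Steiner loop of the triple system.

Identify each coset $M\times\{s\}$ with $M$. A translation of $Q$ maps cosets
onto cosets, and on each coset it is a composite of translations and inversions
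of the given Moufang loops and of the mappings
$\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$. By Lemma \ref{lem:core}, applied to
these Moufang loops, the composite is an automorphism of $(M,\circ)$. It
follows that any $\varphi\in\Inn(Q)$ restricts to an automorphism of
$(M,\circ)$ fixing $1$. Since $a\inv=1\circ a$, it preserves inverses on $M$.
It also preserves the complement of $M$, on which inversion is trivial. Hence
$Q$ is a RIF loop.

For (ii): Let $Q$ be such a loop. Then $Q^2=Q^4=M$, so the set $V$ of
nonidentity cosets of $M$ carries a Steiner triple system. For $s\in V$ choose
$u\in s$, put $a_s=au$, and define $\star_s$ by $(a\star_sb)u=a\cdot bu$. Then
$R_u$ is an isomorphism of $(M,\star_s)$ onto the loop that Proposition
\ref{prp:tiles} attaches to the pair $(1,u)$. As $R_u$ preserves $\circ$, the
loop $(M,\star_s)$ is as in (a). The first equation of \eqref{eqn:double} holds
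by definition. The second follows from $b_sa=(b_sa)\inv=a\inv b_s$, and the
third from $(a\star_sb\inv)\cdot b_s=a_s$ and the inverse property.

Given a triple $(r,s,t)$, let $(C,*)$ be the Moufang loop on the coset $t$ that
Proposition \ref{prp:tiles} attaches to $(1_r,1_s)$. The mappings
\[
\alpha a=a_r1_s,\qquad \beta b=1_rb_s,\qquad \gamma c=c_t
\]
are restrictions of elements of $\Mlt(Q)$, so they are isomorphisms of cores.
Moreover $\alpha a*\beta b=a_rb_s$. If this product is $c_t$, then the three
involutions $a_r,b_s,c_t$ lie in a Klein four-group, so the product of any two
of them is the third.
\end{proof}

\begin{example}
\label{ex:12}
Take a single triple $(r,s,t)$, let $M$ and all the loops of the labeling be
the additive group $\F_3$, and let $\alpha=\beta=\gamma$ be the identity. We
obtain a RIF loop of order $12$ in which $a_rb_s=(a+b)_t$. For $x=0_r$, $y=0_t$
and $0\ne c\in\F_3$,
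\[
c(xy)c=0_s,\qquad cx\cdot yc=c_r\cdot(-c)_t=(-2c)_s\ne0_s.
\]
Thus $c$ has order $3$, and so is a fourth power, but it is not a Moufang
element. In particular, this loop does not embed in the direct product of a
Moufang loop and a $2$-loop.
\end{example}

We end with ARIF loops. They are diassociative, they are Moufang when their
order is odd \cite{KKP}, and they are RIF loops when they are commutative
\cite[Theorem 4.2]{KV}. One might therefore expect Theorems \ref{thm:main} and
\ref{thm:simple} to hold for them too. A variant of the construction above
shows that this is not so.

\begin{theorem}
\label{thm:arif}
There is a simple ARIF loop $Q$ of order $30$ with $|Q^4|=3$. It is neither a
Moufang loop nor a Steiner loop.
\end{theorem}

\begin{proof}
Regard $W=\F_9\times\F_3$ as a vector space over $\F_3$, and let $i\in\F_9$
satisfy $i^2=-1$. For $a\in\F_3$ and $s\in\F_9$ put $a_s=((1+ia)s,a)$. The set
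$\ell_s=\setof{a_s}{a\in\F_3}$ is an affine line with direction $(is,1)$. Since
$1+ia\ne0$, the nine lines $\ell_s$ partition $W$. Their directions span $W$.

Let $Q$ be the disjoint union of the additive group $M=\F_3$ and the set $W$.
Multiply in each $M\cup\ell_s$ according to \eqref{eqn:double}, with addition
for $\star_s$. This makes $M\cup\ell_s$ a nonabelian group of order $6$. If
$u,v\in W$ lie on different lines of the partition, put $uv=-u-v$. This point
lies on a third line of the partition, so $u$ and $v$ generate a Klein
four-group. Hence $Q$ is a diassociative loop of order $30$, and $Q^4=M$.

We verify (\textsc{ARIF}). If $xy$ has order at most $2$, then $yxy=x\inv$ and
$xyx=y\inv$, so both sides are the identity mapping. Otherwise $xy$ has order
$3$, and either $x,y\in M$, or $x$ and $y$ are distinct points of some
$\ell_s$. In the first case (\textsc{ARIF}) holds because $a\mapsto L_a$ is a
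homomorphism on $M$. In the second case $xyx=yxy=w$, where $w=-x-y$ is the
third point of $\ell_s$, and we must check that $x\cdot wz=w\cdot yz$. For
$z\in M\cup\ell_s$ this follows from associativity. For
$z\in W\setminus\ell_s$,
\[
x\cdot wz=-x+w+z=-w+y+z=w\cdot yz.
\]

Now let $N$ be a nontrivial normal subloop of $Q$. It meets one of the groups
$M\cup\ell_s$ in a nontrivial normal subgroup, so $M\le N$. Each $\ell_s$
therefore lies in a single coset of $N$. So does $v\ell_s=-v-\ell_s$ for every
$v\in W\setminus\ell_s$, and these are all the other lines parallel to
$\ell_s$. Thus $u$ and $u+(is,1)$ are congruent modulo $N$ for all $u\in W$ and
$s\in\F_9$. It follows that $W$ lies in a single coset. Choosing $u,v$ on
different lines of the partition, we find $uv=uv\inv\in N\cap W$. Hence $N=Q$,
and $Q$ is simple.

Since $Q^4$ is not normal, $Q$ is not a RIF loop by Corollary
\ref{cor:normal}. So it is neither Moufang nor Steiner.
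\end{proof}

\end{document}
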